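# The Schonmann projection is almost Gibbs and is a g-measure with square-summable variations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the restriction of the Ising plus phase to a hyperplane is almost Gibbs, in every dimension and at every temperature. In two dimensions we prove that it is a regular $g$-measure at every subcritical temperature, as conjectured by van Enter and Shlosman. Its variations are $O(n^{-5/8})$, hence square summable. They are not $O(1/n)$.

## 1. Introduction

Let $\mu^\pm$ be the plus and minus phases of the nearest-neighbour Ising model on $\mathbb Z^d$, $d\ge2$, in zero field at inverse temperature $\beta$. The *Schonmann projections* $\nu^\pm$ are their marginals on the layer $\mathbb L=\mathbb Z^{d-1}\times\{0\}$. Schonmann [15] proved that they are not Gibbs measures when $d=2$ and $\beta>\beta_c$. There are two natural substitutes for the Gibbs property.

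* A measure is *almost Gibbs* if it is consistent with a specification whose kernels are continuous at almost every configuration.
* A stationary measure on $\{\pm1\}^{\mathbb Z}$ is a *regular $g$-measure* if the conditional probability of $\sigma_0=+1$ given $(\sigma_i)_{i<0}$ has a continuous version $g$ with values in $(0,1)$. Its variations are
$$\operatorname{var}_n(g)=\sup\{|g(\omega)-g(\omega')|:\ \omega_i=\omega'_i\text{ for }-n\le i\le-1\}.$$

**Previous results.** For $d=2$ and large $\beta$, Dobrushin and Shlosman [3] and Maes and Vande Velde [13] proved that $\nu^+$ is *weakly* Gibbs, meaning that it has an almost surely convergent potential. The almost Gibbs property follows from Fernández and Pfister [7] when $\mu^+=\mu^-$. Fernández, Le Ny and Redig [6] proved it for decimations, by an argument that does not apply to a layer. For the Schonmann projection in the coexistence region, the question goes back to the 1990s and is recorded as open in [1].

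On the one-sided question, Bethuelsen and Conache [1] proved that $g$ is continuous almost everywhere when $d=2$ and $\beta\ge\beta_c$. Van Enter and Shlosman [5] obtained continuity everywhere for sufficiently large $\beta$, and conjectured it for all $\beta>\beta_c$. They found the rate $1/n$ at the constant past of the wrong sign, and suggested that this past is the worst one.

**New results.**

**Theorem 1.** *Let $d\ge2$ and $\beta>0$. For $\nu^+$-almost every $\omega$, and for $\nu^-$-almost every $\omega$, the Ising model in the half-space above $\mathbb L$ with boundary condition $\omega$ has a unique Gibbs state. Consequently $\nu^+$ and $\nu^-$ are almost Gibbs, for one and the same specification.*

**Theorem 2.** *Let $d=2$ and $\beta>\beta_c$. Then $\nu^+$ is a regular $g$-measure, and*

*(a) $\operatorname{var}_n(g)\le C(\beta)\,n^{-5/8}$ for all $n\ge1$;*

*(b) $\limsup_n n^{24/25}\operatorname{var}_n(g)=\infty$.*

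Part (b) shows that the constant past is not the worst one. We do not determine the exact exponent.

**Remarks.**

1. By (a), $g$ satisfies the Johansson–Öberg uniqueness criterion [12]. Since $g$ is increasing, the theorem of Gallo and Takahashi [10] shows that $\nu^+$ can be perfectly sampled. This answers the first question in [1, §3.2].
2. For $d=2$ and $\beta>\beta_c$, the relative entropy of $\nu^-$ with respect to $\nu^+$ on $n$ sites is not $o(n)$ (see [15, 6]). So, by Theorem 1, the variational principle "same specification if and only if zero relative entropy density" fails for almost Gibbs measures.
3. For $\beta\le\beta_c$, continuity of $g$ follows directly from the Ding–Song–Sun inequality [2], which says that boundary influence is largest in zero field. Thus the $g$-measure property holds at all temperatures.

Constants $c,C>0$ depend only on $\beta$ and $d$ unless indicated. "FKG" refers to the usual monotonicity in boundary conditions and volume [8].

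## 2. Proof of Theorem 1

Let $e$ be the vertical unit vector and $\mathbb H=\{x:x_d\ge1\}$. Write $\mu^{\omega,+}$ and $\mu^{\omega,-}$ for the maximal and minimal Gibbs states in $\mathbb H$ with boundary condition $\omega$ on $\mathbb L$.

**Lemma 3.** *Let $\mu\preceq\mu'$ be Gibbs states in $\mathbb H$ with boundary conditions $\omega\le\omega'$, and let $\Delta_x=\mu'[\sigma_x]-\mu[\sigma_x]$. Then $\Delta_x\ge c\Delta_y$ for neighbours $x,y\in\mathbb H$. If $\varphi$ depends only on the spins in $A$, then $|\mu'[\varphi]-\mu[\varphi]|\le\|\varphi\|_\infty\sum_{x\in A}\Delta_x$.*

*Proof.* In a monotone coupling, the spins at $x$ disagree with probability $\Delta_x/2$. This gives the second claim. For the first, use the DLR equation to replace $\sigma_x$ by $\tanh(\beta\sum_{y\sim x}\sigma_y)$, which is strictly increasing in each $\sigma_y$. ∎

Let $m^*=\mu^+[\sigma_0]$. We will prove
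$$\int\mu^{\omega,+}[\sigma_e]\,d\nu^+(\omega)\ \le\ m^*\ \le\ \int\mu^{\omega,-}[\sigma_e]\,d\nu^+(\omega).\tag{1}$$

The first inequality is standard. In a box $B$ with plus boundary condition, let $u_B(\omega)$ be the conditional mean of $\sigma_e$ given the layer. It is increasing and dominates $\mu^{\omega,+}[\sigma_e]$. Hence the left side of (1) is at most $\mu_B^+[u_B]=\mu^+_B[\sigma_e]$, which tends to $m^*$.

For the second inequality, we sample the layer from the plus phase and then put a minus ceiling above it. We show that the resulting measure has small relative entropy per unit area with respect to a true Ising measure. The comparison of surface free energies is in the spirit of Fröhlich and Pfister [9].

**Step 1: a density bound.** Let $Q=\{1,\dots,R\}^{d-1}$ and $V=|Q|$. Let $Z_H^\pm(\omega)$ be the partition function in $Q\times\{1,\dots,H-1\}$ with $\omega$ at height $0$, with $\pm$ at height $H$, and with free sides. Horizontal edges at heights $0$ and $H$ are excluded. Set
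$$\tau_H=V^{-1}\log\big(Z^+_H(+)/Z^-_H(+)\big),\qquad |\tau_H|\le2\beta .$$
In the slab with a plus floor at height $-N$ and a $\pm$ ceiling at height $H$, the law of layer $0$ is
$$p^\pm_{N,H}(\omega)=e^{\beta\sum_{x\sim y}\omega_x\omega_y}\,Z_N^+(\omega)Z_H^\pm(\omega)/Z^\pm_{N+H}(+).$$
Thus $p^+_{N,H}(+)/p^-_{N,H}(+)=e^{V(\tau_H-\tau_{N+H})}$. By FKG this is at least $1$, so $\tau_H$ is nonincreasing in $H$.

Let $N\ge H\ge2$. Raising $\omega_x$ multiplies a partition function by the expectation of $e^{2\beta\sigma_{x+e}}$. By FKG, $Z_N^+(\omega)/Z_H^-(\omega)$ is therefore increasing in $\omega$. It follows that
$$\frac{p^+_{N,N}(\omega)}{p^-_{N,H}(\omega)}\le\frac{p^+_{N,N}(+)}{p^-_{N,H}(+)}\le\frac{p^+_{N,H}(+)}{p^-_{N,H}(+)}=e^{V(\tau_H-\tau_{N+H})}.\tag{2}$$

**Step 2: a hybrid measure.** Define three measures.

* $\rho$ is the Ising measure in $Q\times(-N,N)$ with plus boundary condition.
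* $\tilde\rho$ is the Ising measure in $Q\times(-N,H)$ with boundary condition plus at heights $\le0$ and minus at heights $\ge1$. In addition, we freeze to minus all sites $(x,j)$ with $j\ge1$ for which some coordinate of $x$ is divisible by $H^2$. These walls cut the upper part into cells.
* $\pi$ samples the heights $\le0$ from $\rho$, and then the heights $\ge1$ from the conditional law of $\tilde\rho$ given layer $0$.

Given layer $0$, the measures $\pi$ and $\tilde\rho$ coincide. The walls touch at most $CV/H$ edges, and the sides touch at most $CNV/R$ edges. So (2) gives
$$d\pi/d\tilde\rho\le e^{\varepsilon V},\qquad \varepsilon=\tau_H-\tau_{N+H}+C/H+CN/R .$$

**Step 3: testing the DLR equation.** For $x\in Q\times\{0\}$, put $Y_x=\sigma_x-\tanh(\beta\sum_{y\sim x}\sigma_y)$. Let $X$ be the even or the odd sublattice of this layer. Under $\tilde\rho$, given the spins outside $X$, the variables $(Y_x)_{x\in X}$ are independent and centred, and each has range of length $2$. The inequalities of Jensen and Hoeffding give
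$$t\,\pi\Big[\sum_{x\in X}Y_x\Big]\le\varepsilon V+t^2V/2\qquad(t>0).$$
Hence $\sum_x\pi[Y_x]\le C\sqrt\varepsilon\,V$.

On the other hand, $\rho[Y_x]=0$. The measures $\rho$ and $\pi$ agree at heights $\le0$. Given those spins, FKG shows that the mean of $\sigma_{x+e}$ under $\rho$ is at least its mean under $\pi$. Therefore
$$\pi[Y_x]\ge c\big(\rho[\sigma_{x+e}]-\pi[\sigma_{x+e}]\big)\ge c\big(m^*-\rho[u_x]\big),$$
where $u_x(\omega)$ is the conditional mean of $\sigma_{x+e}$ under $\pi$. We obtain
$$m^*\le V^{-1}\sum_x\rho[u_x]+C\sqrt\varepsilon .$$

The functions $u_x$ are local and increasing, and for fixed $H$ there are finitely many of them up to translation. By FKG, $u_x(\omega)\le\mu^{\omega,-}[\sigma_{x+e}]$. For $x$ at distance more than $N$ from the sides, $\rho[u_x]$ is at most the expectation of $u_x$ in the plus box $x+(-N,N)^d$. That expectation tends to $\nu^+[u_x]$ as $N\to\infty$.

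Let $R\to\infty$ along a subsequence on which every $\tau_H$ converges. Then let $N\to\infty$, and finally $H\to\infty$. The limiting sequence $(\tau_H)$ is bounded and monotone, so $\varepsilon\to0$. This proves (1).

**Step 4: conclusion.** By (1) and Lemma 3, the set $\mathcal U=\{\omega:\mu^{\omega,+}=\mu^{\omega,-}\}$ has full $\nu^+$-measure. By spin-flip symmetry it has full $\nu^-$-measure.

For finite $\Lambda\subset\mathbb L$, let $\gamma^\pm_\Lambda(\cdot\mid\omega)$ be the limiting law of $\sigma_\Lambda$ in large boxes with $\omega$ on $\mathbb L\setminus\Lambda$ and $\pm$ on the rest of the boundary. By [7], $\gamma^\pm$ is a specification and $\nu^\pm$ is consistent with it. Up to normalization and the weight of the edges inside $\mathbb L$, the probability $\gamma^\pm_\Lambda(\eta\mid\omega)$ equals
$$\mu^{\omega,\pm}\Big[\exp\Big(\beta\sum_{x\in\Lambda}(\eta_x-\omega_x)\sigma_{x+e}\Big)\Big]^2 .$$
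So $\gamma^+=\gamma^-$ on $\mathcal U$, and $\nu^-$ is also consistent with $\gamma^+$.

For increasing local $\varphi$, the function $\gamma_\Lambda^+\varphi$ is a decreasing limit of local functions, so it is upper semicontinuous. Likewise $\gamma^-_\Lambda\varphi\le\gamma^+_\Lambda\varphi$ is lower semicontinuous. Both are therefore continuous at every point where they agree, and in particular at every point of $\mathcal U$. ∎

## 3. The half-plane partition function

From now on $d=2$ and $\beta>\beta_c$.

A *word* is a finite string of the letters ${\oplus}=+1$ and ${\ominus}=-1$. We write $|\xi|$ for its length, $\bar\xi$ for its spin flip, $\xi^*$ for its reversal, and $\xi^j$ for its prefix of length $j$. The constant words of length $L$ are ${\oplus}^L$ and ${\ominus}^L$. Constants never depend on words.

Place $\xi$ on the bottom of a large box in $\mathbb H$, with plus on the rest of the boundary. Let $\psi(\xi)$ be the limiting ratio of this partition function to the all-plus one. It is invariant under reversal and under adding ${\oplus}$ at either end. Put $G(n)=\psi({\ominus}^n)$.

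Let $\partial\xi$ be the set of domain walls of $\xi$ padded with pluses. By Kramers–Wannier duality, $\psi(\xi)$ is the correlation of the boundary spins at $\partial\xi$ in the free half-plane at the dual, high, temperature. We use three classical facts.

**(A)** (McCoy and Wu [14, Ch. VII].) There are $\lambda\in(0,1)$ and $c_0>0$ such that $K(n):=\lambda^{-n}G(n)\sim c_0n^{-3/2}$.

**(B)** (Groeneveld, Boel and Kasteleyn [11].) We have $\psi(\xi)=\operatorname{Pf}(\partial\xi)$, where $\operatorname{Pf}(S)$ is the Pfaffian of $\big(\operatorname{sgn}(y-x)G(|y-x|)\big)_{x,y\in S}$.

**(C)** (Dress and Wenzel [4].) If $S,S'$ have odd cardinality and $S\triangle S'=\{x_1<\dots<x_k\}$, then
$$\sum_i(-1)^i\operatorname{Pf}(S\triangle\{x_i\})\operatorname{Pf}(S'\triangle\{x_i\})=0 .$$

### A flip symmetry

Define
$$D(\xi,\eta,\zeta)=\psi(\xi\eta\zeta)\psi(\bar\xi\eta\bar\zeta)-\psi(\bar\xi\eta\zeta)\psi(\xi\eta\bar\zeta).$$
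Then
$$D(\xi,\eta,\zeta)=D(\xi,\bar\eta,\zeta).\tag{3}$$
This is trivial if one of the words is empty. Otherwise let $x_1<\dots<x_4$ be the endpoints of the three blocks and let $T=\partial(\xi\eta\zeta)$. Then (3) is (C) with $S=T\triangle\{x_1\}$ and $S'=T\triangle\{x_2,x_3,x_4\}$.

### Monotonicity

Lowering the letter at site $i$ multiplies $\psi$ by the expectation of $e^{-2\beta\sigma_{(i,1)}}$. So FKG gives:

**(M)** If $\xi\le\xi'$ have the same length, then $\psi(\xi\zeta)/\psi(\xi'\zeta)$ does not decrease when a letter of $\zeta$ is lowered or a letter is appended to $\zeta$.

In particular, $K$ is log-convex. Together with (A), this shows that $K$ decreases from $K(0)=1$ and that
$$K(n)\asymp(1+n)^{-3/2},\qquad \log\frac{K(n)}{K(n+1)}\sim\frac3{2n}.\tag{4}$$
Indeed, the last logarithm is monotone, and its sum over $[n,bn)$ tends to $\frac32\log b$ for every $b>1$.

By (M) and reversal,
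$$1\le\frac{\psi(\xi\zeta)}{\psi(\xi)\psi(\zeta)}\le\frac{K(|\xi|+|\zeta|)}{K(|\xi|)K(|\zeta|)}\le\frac1{K(\min(|\xi|,|\zeta|))}.\tag{5}$$
In particular, $\psi(\xi{\ominus}^\ell)\le\lambda^\ell\psi(\xi)$.

We will study four quantities:
$$m(\xi)=\lambda^{-|\xi|}\frac{\psi(\xi)}{\psi(\bar\xi)},\qquad M(\xi)=\lim_{L\to\infty}\frac{m(\xi{\ominus}^L)}{K(L)},$$
$$r(\xi)=\frac{\psi({\ominus}\xi)}{\lambda\,\psi(\xi)},\qquad I(\xi)=\lim_{L\to\infty}r(\xi{\ominus}^L)-r(\xi).$$
By (M) and (5), both limits are increasing and finite, $M\ge m$, and $K(1)\le r\le1$. For every word $\zeta$,
$$r(\xi)\le r(\xi\zeta)\le r(\xi)+I(\xi).\tag{6}$$
Thus $I(\xi)$ is the largest influence that can be transmitted across $\xi$. It is the quantity we must estimate.

The function $m$ is increasing in each letter. Indeed, for words of equal length, spin-flip symmetry gives
$$\frac{m(\xi')}{m(\xi)}=\frac{\mu'[\varphi]}{\mu[\varphi]},\qquad \varphi=\exp\Big(\beta\sum_j(\xi_j'-\xi_j)\sigma_{(j,1)}\Big).\tag{7}$$
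Here $\mu'$ is the maximal state for $\xi$ padded with pluses, and $\mu\preceq\mu'$ is the minimal state for $\xi$ padded with minuses.

Using also (5) and $m(\xi)m(\bar\xi)=\lambda^{-2|\xi|}$, we get
$$K(|\zeta|)\le\frac{m(\xi\zeta)}{m(\xi)}\le\frac{\lambda^{-2|\zeta|}}{K(|\zeta|)},\qquad m(\xi{\ominus})\le m(\xi)\le\lambda^2m(\xi{\oplus}).\tag{8}$$

**Lemma 4.** *Let $F$ be $m$ or $r$. Suppose $\xi'$ differs from $\xi$ only within an interval of $\ell$ sites containing $i$. Let $\xi''$ be $\xi$ flipped at $i$. Then $|F(\xi')-F(\xi)|\le C_\ell|F(\xi'')-F(\xi)|$.*

*Proof.* Formula (7) also holds for $1/r$, with the maximal states for ${\oplus}\xi$ and ${\ominus}\xi$. In either case Lemma 3 gives $|F(\xi')/F(\xi)-1|\le C_\ell\Delta_{(i,1)}$. For a single flip, $\varphi$ is a nonconstant affine function of $\sigma_{(i,1)}$, so $|F(\xi'')/F(\xi)-1|\ge c\Delta_{(i,1)}$. ∎

## 4. An exact identity for the influence

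The next lemma says that a plus letter acts on the interface like a pinning site, uniformly in the preceding word.

**Lemma 5.** *Let $a=M(\xi{\oplus})-M(\xi)$. Then $a\asymp m(\xi)$, and for all $L\ge0$,*
$$m(\xi{\oplus}{\ominus}^L)-m(\xi{\ominus}^{L+1})=a\,K(L)\Big(1+O\Big(\frac1{L+1}\Big)\Big).$$

*Proof.* Let $\chi$ be a word of length $q$, and set $\chi_0=1$ and $\chi_{q+1}=-1$. For $L\ge1$, expanding the Pfaffian along its last wall gives
$$\psi(\chi{\ominus}^L)=\sum_{j=0}^q\frac{\chi_j-\chi_{j+1}}2\,\psi(\chi_1\cdots\chi_j\bar\chi_{j+1}\cdots\bar\chi_q)\,G(q+L-j).$$
Apply this to $\psi(\xi{\oplus}^\ell{\ominus}^L)$ with $\chi=\xi{\oplus}^\ell$, and to $\psi(\xi{\ominus}^{\ell+L})$ with $\chi=\xi$. The result is
$$\frac{\psi(\xi{\oplus}^\ell{\ominus}^L)}{\psi(\xi)}-\frac{\psi(\xi{\ominus}^{\ell+L})\psi(\bar\xi{\ominus}^\ell)}{\psi(\xi)\psi(\bar\xi)}=G(L)+\sum_{k=0}^{|\xi|}\kappa_kG(L+\ell+k),$$
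with coefficients $\kappa_k$ independent of $L$.

The coefficient $-\kappa_0$ is either $\psi(\xi{\ominus}^\ell)/\psi(\xi)$ or $\psi(\bar\xi{\ominus}^\ell)/\psi(\bar\xi)$, so $|\kappa_0|\le\lambda^\ell$. For $k\ge1$, write $\xi=\eta\zeta$ with $|\zeta|=k$. Then $\kappa_k\psi(\xi)\psi(\bar\xi)$ is $0$ or $\pm D$, where $D=D(\eta,\bar\zeta,{\ominus}^\ell)$. The symmetry (3) gives two bounds:
$$|D|\le\lambda^\ell\psi(\eta\bar\zeta)\psi(\bar\xi),\qquad |D|\le\lambda^\ell\psi(\xi)\psi(\bar\eta\zeta).$$
By (5), $\psi(\eta\bar\zeta)\psi(\bar\eta\zeta)\le K(k)^{-2}\psi(\xi)\psi(\bar\xi)$. Multiplying the two bounds therefore yields $|\kappa_k|\le\lambda^\ell/K(k)$.

In terms of $m$, the expansion reads
$$\frac{m(\xi{\oplus}^\ell{\ominus}^L)-m(\xi{\ominus}^{\ell+L})}{m(\xi{\oplus}^\ell)K(L)}=1+\sum_k\kappa_k\lambda^{\ell+k}\frac{K(L+\ell+k)}{K(L)}.\tag{9}$$
The sum is $O(\lambda^{2\ell})$. Fix $\ell$ so large that the right side is at least $1/2$. Lemma 4, applied to $\xi{\ominus}^{\ell+L}$ at site $|\xi|+1$, gives
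$$m(\xi{\oplus}{\ominus}^{\ell+L-1})-m(\xi{\ominus}^{\ell+L})\ge c\,m(\xi)K(L).$$
Letting $L\to\infty$, we get $a\ge c\,m(\xi)$.

Now take $\ell=1$ in (9). It gives $a\le Cm(\xi)$. It also gives the error estimate, because $0\le1-K(L+1+k)/K(L)\le C(k+1)/L$ by (4). The case $L=0$ follows from (8). ∎

Fix an infinite sequence $\omega_1\omega_2\cdots$, and let $m_t,M_t,I_t$ be the values of $m,M,I$ at $\omega^t$. Put $a_0=M_0=1$ and $a_t=M_t-M_{t-1}$. Then $a_t=0$ if $\omega_t={\ominus}$, and $a_t\asymp m_t$ if $\omega_t={\oplus}$. Summing Lemma 5 gives, for $t\ge s$,
$$m(\omega^s{\ominus}^{t-s})=K(t)+\sum_{u=1}^sa_uK(t-u)\Big(1+O\Big(\frac1{t-u+1}\Big)\Big).\tag{10}$$

Let $\eta^{(s)}$ be whichever of $\omega^s$ and $\bar\omega^s$ ends in ${\ominus}$. Define
$$W_t=M_tI_t,\qquad \delta_s=W_{s-1}-W_s,\qquad\theta_s(t)=\frac{m(\eta^{(s)}{\ominus}^{t-s})}{M(\eta^{(s)})K(t)},\qquad q_{s,k}=\lambda^{2k}\frac{m_s}{m_{s-k}}.$$
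By (8), $q_{s,k}\le1/K(k)$.

**Proposition 6.** *We have $W_0\le1$, $\delta_s\ge0$, and $1\le\theta_s(t)\le K(t-s)/K(t)$. Moreover,*
$$W_t=1-\frac{K(t+1)}{K(t)}+\sum_{s=1}^t\delta_s\big(\theta_s(t)-1\big).\tag{11}$$
*There are numbers $f_s\ge0$ such that*
$$f_{s+1}\le Cf_s,\qquad f_s\le W_uK(s-u)\quad(0\le u<s),\tag{12}$$
*and*
$$\delta_s=f_s\frac{M_s}{m_s}\ \text{ if }\omega_s={\ominus},\qquad\quad\delta_s\le Cf_s{\sum_k}'q_{s,k}\ \text{ if }\omega_s={\oplus}.\tag{13}$$
*The primed sum runs over those $1\le k\le s$ for which $k=s$ or $\omega_{s-k}={\ominus}$.*

*Proof.* Put
$$w_\xi(L)=m(\xi{\ominus}^L)\big[r(\xi{\ominus}^L)-r(\xi)\big]=\frac{D({\ominus},\xi,{\ominus}^L)}{\lambda^{1+|\xi|+L}\,\psi(\xi)\psi(\bar\xi)} .$$
The first expression shows that $0\le w_\xi(L)\le M(\xi)I(\xi)K(L)$ and that
$$w_{\xi{\ominus}}(L)=w_\xi(L+1)-w_\xi(1)\,\frac{m(\xi{\ominus}^{L+1})}{m(\xi{\ominus})}.$$
The second expression and (3) show that $w_\xi=w_{\bar\xi}$. So this recursion also covers appending ${\oplus}$. With $w_s=w_{\omega^s}$ and $f_s=w_{s-1}(1)$, we obtain
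$$w_s(L)=w_{s-1}(L+1)-f_s\,\frac{m(\eta^{(s)}{\ominus}^L)}{m(\eta^{(s)})}.\tag{14}$$

Divide by $K(L)$ and let $L\to\infty$. This gives $\delta_s=f_sM(\eta^{(s)})/m(\eta^{(s)})\ge0$, and hence the first part of (13). For the second part, Lemma 5 bounds $M(\bar\omega^s)$ by $C\sum_k'm(\bar\omega^{s-k})$, and $m(\bar\omega^{s-k})/m(\bar\omega^s)=q_{s,k}$.

Since $w_t(0)=0$, iterating (14) gives
$$K(t+1)-K(1)K(t)=w_0(t)=K(t)\sum_{s\le t}\delta_s\theta_s(t).$$
Combining this with $\sum_{s\le t}\delta_s=W_0-W_t$ and $W_0=1-K(1)$ proves (11).

By (M), $m(\eta^{(s)}{\ominus}^L)/K(L)$ increases to $M(\eta^{(s)})$, while $m(\eta^{(s)}{\ominus}^L)/K(s+L)$ decreases to it. These are the bounds on $\theta$.

Finally, (14) gives $f_s\le w_u(s-u)\le W_uK(s-u)$. It also gives $f_{s+1}\le w_{s-1}(2)$, which is at most $Cw_{s-1}(1)$ by (8) and Lemma 4 for $r$. ∎

In particular, $I_t$ is nonincreasing, and for every word
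$$I(\xi)\le1/M(\xi)\le1/m(\xi).\tag{15}$$

## 5. The upper bound

Write $(1-x)^{-3/2}=1+\sum_{k\ge1}b_kx^k$. Thus $b_k=\prod_{j\le k}(1+\frac1{2j})\ge\sqrt{k+1}$.

**Proposition 7.** *Let $\alpha=0.63$. Then $I_t\le Ct^{-\alpha}$, uniformly in $\omega$.*

*Proof.* Let $F_t=\max(1,\max_{1\le j\le t}j^\alpha I_j)$, and call $t$ a *record* if $F_t=t^\alpha I_t$. The sequence $F_t$ starts at $F_1=1$. It increases only at records, and then by a factor at most $(t/(t-1))^\alpha$. It therefore suffices to show that $(n,2n]$ contains at most $Cn^{1-c}$ records for all large $n$.

Fix a small $\varepsilon>0$, to be chosen at the end. Let $T$ be the last record in $(n,2n]$, assuming there is one, and let $s_0=\lfloor\varepsilon n/2\rfloor$. The record property gives
$$M_T\le1/I_T\le2n,\qquad W_{s_0}\le I_{s_0}M_T\le C_\varepsilon W_T.\tag{16}$$

**Step 1: plus sites contribute little.** Let $\mathcal P=\{s\in(\varepsilon n,T]:\omega_s={\oplus}\}$. We claim that
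$$\sum_{s\in\mathcal P}\delta_s\le C_\varepsilon n^{-1/2-c}\,W_T.\tag{17}$$
By (12) and (16),
$$f_s\le C_\varepsilon n^{-3/2}W_T\qquad(s\in\mathcal P).\tag{18}$$
We use (13), splitting the sum over $k$ at $k_0=\lfloor c_1\log n\rfloor$.

*Terms with $k\le k_0$.* Here $u=s-k>s_0$ and $\omega_u={\ominus}$. By (12), (13), (8) and $m_s\asymp a_s$,
$$f_s\le C^k\delta_{s-k}\,a_s/M_{s_0}.$$
Take the geometric mean of this bound and (18), and sum over the relevant $s$ using Cauchy–Schwarz. For each $k$ we get
$$\sum_sf_sq_{s,k}\le C_\varepsilon C^kn^{-3/4}\sqrt{W_T}\,\sqrt{W_{s_0}M_T/M_{s_0}}\le C_\varepsilon C^kn^{-3/4}W_T,$$
where the last step uses (16). If $c_1$ is small, these terms total at most $C_\varepsilon n^{-2/3}W_T$.

*Terms with $k>k_0$.* By (18), it is enough to prove
$$\sum_{k>k_0}\ \sum_{k\le s\le T}q_{s,k}\le Cn^{1-c}.$$
Call $(s-k,s]$ a *jump* if $m_s>\lambda^{-k}m_{s-k}$. For a non-jump, $q_{s,k}\le\lambda^k$. Since $K(2n)\le m_s\le2n$ on $[0,T]$, jumps have length at most $C\log n$.

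Suppose there are $J$ disjoint jumps of length $k$, preceded by gaps of lengths $l_1,\dots,l_J$. By (8), (4) and the AM–GM inequality,
$$2n\ge\lambda^{-kJ}\prod_iK(l_i)\ge\big(c\,\lambda^{-k}(J/n)^{3/2}\big)^J .$$
Hence $J\le\log(2n)+Cn\lambda^{2k/3}$. If the family is maximal, there are at most $2kJ$ jumps of length $k$ in all. For each of them $q_{s,k}\le Ck^{3/2}$. So the double sum is at most
$$C(\log n)^{9/2}+Cn\sum_{k>k_0}k^{5/2}\lambda^{2k/3}\le Cn^{1-c}.$$
This proves (17).

Since $K$ is summable, (17) and Markov's inequality show that all but $C_\varepsilon n^{1-c}$ values of $t\in(n,T]$ satisfy
$$\sum_{s\in\mathcal P,\ s\le t}\delta_s\frac{K(t-s)}{K(t)}\le\varepsilon W_T\le\varepsilon W_t.\tag{19}$$

**Step 2: no record satisfies (19).** Suppose that $t$ is such a record. Then $W_t\ge t^{-\alpha}$, so $1/t=o(W_t)$. Also $W_j\le(t/j)^\alpha W_t$ for $1\le j\le t$. We bound the right side of (11).

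Its first term, $1-K(t+1)/K(t)$, is $O(1/t)$. The sites of $\mathcal P$ contribute at most $\varepsilon W_t$. For $s\le\varepsilon n$ we have $\theta_s(t)-1\le Cs/t$, so these sites contribute at most
$$\frac Ct\sum_{j<\varepsilon n}W_j\le\frac Ct+C\varepsilon^{1-\alpha}W_t .$$

The remaining sites have $\omega_s={\ominus}$. Fix $p\in(3/2,2)$. By (4), $K(L)(L+1)^p$ is eventually increasing. So (10) gives
$$\theta_s(t)-1\le\frac1{M_s}\sum_{u=1}^sa_u\big(A(u)+E(u)\big),$$
where
$$A(u)=\Big(\frac t{t-u+1}\Big)^p-1,\qquad E(u)=\frac{C_p\,t^p}{(t-u+1)^{p+1}}.$$
To sum by parts, define
$$B_j=\sum_{j<u\le s\le t}\frac{a_u\delta_s}{M_s}=\sum_{j<s\le t}\delta_s\Big(1-\frac{M_j}{M_s}\Big)\le(W_j-W_t)\Big(1-\frac{M_j}{M_t}\Big).$$
Then $B_0\le1$. For $j\ge1$, put $z=W_j/W_t$ and $y=I_j/I_t\in[1,(t/j)^\alpha]$. We have
$$\frac{B_j}{W_t}\le(z-1)\Big(1-\frac zy\Big)\le\frac{(y-1)^2}{4y}\le h(j/t),\qquad h(x):=\frac{x^{-\alpha}-2+x^\alpha}4 .$$

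Since $h(x)\le x^{-\alpha}(1-x)^2$, the contribution of $E$ is at most
$$E(1)B_0+\sum_{j=1}^{t-1}\big(E(j+1)-E(j)\big)B_j\le C_p\big(t^{-1}+t^{p-2}W_t\big)=o(W_t).$$
Since $A(1)=0$ and $h$ is decreasing, the contribution of $A$ is at most
$$\sum_{j=1}^{t-1}\big(A(j+1)-A(j)\big)B_j\le\mathcal J(\alpha,p)\,W_t,\qquad \mathcal J(\alpha,p)=\int_0^1\frac{p\,h(x)}{(1-x)^{p+1}}\,dx .$$

Termwise integration gives
$$\mathcal J(\alpha,\tfrac32)=\frac12\sum_{k\ge1}\frac{\alpha^2b_k}{k^2-\alpha^2}.$$
The substitution $x=v^2$ gives
$$\mathcal J(\tfrac12,\tfrac32)=\frac34\int_0^1(1-v)^{-1/2}(1+v)^{-5/2}\,dv=\frac12 .$$
The ratio of corresponding terms in the two series is largest at $k=1$. Hence
$$\mathcal J(\alpha,\tfrac32)\le\frac{3\alpha^2}{2(1-\alpha^2)}<1,$$
because $\alpha^2<2/5$. By continuity we may choose $p>3/2$ with $\mathcal J(\alpha,p)<1$.

Altogether, (11) gives
$$W_t\le\big(\mathcal J(\alpha,p)+\varepsilon+C\varepsilon^{1-\alpha}+o(1)\big)W_t,$$
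uniformly in $\omega$. For small $\varepsilon$ and large $n$ this is a contradiction. ∎

## 6. A slowly decaying influence

We now place plus letters so that the interface is close to its pinning transition on every scale.

**Proposition 8.** *There is a sequence $\omega$ for which $\sum_tt^{-1/20}I_t=\infty$.*

*Proof.* Set $\omega_{t+1}={\oplus}$ if $M_t<t^{1/5}$ and $m_t\le1$, and set $\omega_{t+1}={\ominus}$ otherwise. By (8), $m_t\le C$. Hence $a_t\le C$ and $M_t\le t^{1/5}+C$. By (10), $\sum_{s\le t}m_s\le CM_t$.

Suppose that $M_s<s^{1/5}$ throughout $[t-\sqrt t,t]$. In this interval, $m_s\le1$ implies $m_{s+1}\ge\lambda^{-2}m_s$, and we always have $m_s\ge K(s)$. So any $C\log t$ consecutive sites of the interval contain one with $m_s>1$. For large $t$ this contradicts the bound on $\sum m_s$. Therefore
$$M_t\sim t^{1/5}.$$

It remains to show that $\sum_tt^{-1/4}W_t=\infty$. Suppose not. Then $W_t\to0$, and both
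$$S_T=\sum_{t\ge T}t^{-1/4}W_t\qquad\text{and}\qquad H_T=\sum_{s>T}s^{3/4}\delta_s$$
are finite. Interchanging sums gives $S_T\le\frac43H_T$. By (11) and (4), $W_t\ge c/t$, so $H_T\ge cT^{-1/4}$.

We have $q_{s,k}\le C\min(k^{3/2},\lambda^{2k}s^{3/2})$. So at plus sites, (12) and (13) give
$$\delta_s\le Cs^{-3/2}(\log s)^{5/2}W_{\lfloor s/2\rfloor}.$$
Since $S_1<\infty$, plus sites contribute $O(T^{-1/3})=o(H_T)$ to $H_T$.

Let $s\to\infty$ through minus sites, with $s/t\to x\in(0,1)$. By (10) and $M_u\sim u^{1/5}$,
$$\theta_s(t)-1\ \longrightarrow\ \int_0^1\big((1-xv)^{-3/2}-1\big)\,d(v^{1/5})=\sum_{k\ge1}\frac{b_kx^k}{5k+1}.$$
Fatou's lemma now gives
$$\liminf_s\ s^{-3/4}\sum_{t\ge s}t^{-1/4}\big(\theta_s(t)-1\big)\ge\sum_{k\ge1}\frac{b_k}{(5k+1)(k-3/4)}\ge1+\frac3{22}+\frac15\sum_{k\ge3}k^{-3/2}>1.36 .$$
Multiply (11) by $t^{-1/4}$ and sum over $t\ge T$. All terms are nonnegative, so $S_T\ge(1.36-o(1))H_T$. This contradicts $S_T\le\frac43H_T$. ∎

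## 7. Proof of Theorem 2

Put $\Psi(\xi)=\psi(\xi)^2e^{-2\beta|\partial\xi|}$. On an interval $\Lambda$, the law $\gamma^+_\Lambda(\cdot\mid+)$ is proportional to $\Psi$. By FKG it converges to $\nu^+$ as $\Lambda\uparrow\mathbb Z$.

For a word $\xi$, let $P_\xi$ be the law on words $\zeta$ of length $B$ proportional to $\Psi(\xi\zeta)$, and let $E_\xi$ be its expectation. All estimates below are uniform in $B$.

Given words $\xi$ and $\eta$, define
$$\chi(\zeta)=\Big(\frac{\psi(\xi\eta\zeta)\,\psi(\eta)}{\psi(\eta\zeta)\,\psi(\xi\eta)}\Big)^2 .$$
Appending ${\oplus}$ to $\zeta$ leaves $\chi$ unchanged. Appending ${\ominus}$ multiplies it by $r((\xi\eta\zeta)^*)^2/r((\eta\zeta)^*)^2$. So (6), (15), Proposition 7 and the monotonicity of $I$ give
$$0\le\log\frac{\chi(\zeta^{j+1})}{\chi(\zeta^j)}\le C\min\Big((1+|\eta|)^{-\alpha},\ \frac1{m(\zeta^j)}\Big).\tag{20}$$

**Lemma 9.** *For every $\xi$ and every $j<B$, we have $E_\xi[1/m(\zeta^j)]\le C\lambda^{j/4}$.*

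*Proof.* First take $\xi$ empty. By (5), the law of $\zeta^j$ is at most $CK(j)^{-2}$ times the law proportional to $\Psi$ on words $v$ of length $j$. The sizes of $\partial v$ and $\partial\bar v$ differ by at most $2$, so Cauchy–Schwarz gives
$$\sum_v\Psi(v)\frac{\psi(\bar v)}{\psi(v)}\le C\sum_v\sqrt{\Psi(v)\Psi(\bar v)}\le C\sum_v\Psi(v).$$
Hence $E_\varnothing[1/m(\zeta^j)]\le CK(j)^{-2}\lambda^j$.

Let $\mathcal N\ge0$ be the least integer such that $m(\zeta^j)\ge\lambda^{-j/2}$ for all $\mathcal N\le j<B$. By Markov's inequality, $P_\varnothing(\mathcal N=j)\le CK(j)^{-2}\lambda^{j/2}$.

For general $\xi$, use (20) with $\eta$ empty, and then (5). This gives
$$1\le\chi(\zeta)\le C\chi(\zeta^{\mathcal N})\le CK(\mathcal N)^{-2}.$$
Thus $P_\xi\le CK(\mathcal N)^{-2}P_\varnothing$, and so $P_\xi(\mathcal N>j)\le C\lambda^{j/3}$. Since $1/m(\zeta^j)\le1/K(j)$ always holds, the lemma follows. ∎

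**Proof of (a).** Let $|\eta|=n\ge2$. Then
$$P_{\xi\eta}=E_{\xi\eta}[1/\chi]\;\chi\,P_\eta\ \ge\ \big(1-E_{\xi\eta}[\log\chi]\big)P_\eta .\tag{21}$$
By (20) and Lemma 9,
$$\|P_{\xi\eta}-P_\eta\|_{TV}\le C\sum_j\min(n^{-\alpha},\lambda^{j/4})\le Cn^{-\alpha}\log n\le Cn^{-5/8}.\tag{22}$$

By FKG, $P_\xi$ has a limit $P^\infty_\xi$ as $B\to\infty$. By (22), the limit
$$g(\omega)=\lim_{n\to\infty}P^\infty_{\omega_{-n}\cdots\omega_{-1}}(\zeta_1={\oplus})$$
exists uniformly, and $\operatorname{var}_n(g)\le Cn^{-5/8}$. Flipping one letter changes $\Psi$ by a bounded factor, so $c\le g\le1-c$.

The probability $\nu^+(\sigma_0=+1\mid\sigma_{-n}\cdots\sigma_{-1}=\eta)$ is a limit of averages over $\xi$ of $P_{\xi\eta}(\zeta_1={\oplus})$. So it lies within $Cn^{-5/8}$ of $g(\omega)$ whenever $\omega$ ends in $\eta$. By martingale convergence, $g$ is a version of the conditional probability given the whole past. It is the only continuous version, since $\nu^+$ has full support.

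**Proof of (b).** Let $\omega$ be the sequence of Proposition 8, and take $\eta=(\omega^n)^*$ and $\xi={\ominus}^L$. Then $\chi({\oplus})=1$. Since $r\le1$,
$$\lim_{L\to\infty}\log\chi({\ominus})\ge2I_n .$$

For a letter $\sigma$, let $\mathcal A_\sigma$ be the event that $\zeta$ begins with $\sigma{\oplus}^k$, and put $R_\sigma=P_{\xi\eta}(\mathcal A_\sigma)/P_\eta(\mathcal A_\sigma)$. By (21),
$$R_\sigma=\frac{E_{\xi\eta}[1/\chi]}{E_{\xi\eta}[1/\chi\mid\mathcal A_\sigma]}.$$
Given $\mathcal A_\sigma$, the remaining letters have law $P_{\xi\eta\sigma{\oplus}^k}$, with $B$ reduced by $k+1$. By (8) and reversal, $m(\sigma{\oplus}^kv)\ge c\lambda^{-2k}m(v)$ for every word $v$. So (20), Lemma 9 and Jensen's inequality give
$$e^{-C\lambda^{2k}}\le\chi(\sigma)\,E_{\xi\eta}[1/\chi\mid\mathcal A_\sigma]\le1 .$$
Consequently
$$\log\chi({\ominus})\le\log R_{\ominus}-\log R_{\oplus}+C\lambda^{2k}.$$

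As $B\to\infty$, each $R_\sigma$ becomes a product of $k+1$ ratios of values of $g$ or of $1-g$. In each ratio the two pasts agree in their last $n$ letters. Hence $|\log R_\sigma|\le C(k+1)\operatorname{var}_n(g)$ in the limit.

Letting $L\to\infty$ and taking $k$ to be a large multiple of $\log n$, we obtain
$$I_n\le C(\log n)\operatorname{var}_n(g)+Cn^{-2}.$$
If $\operatorname{var}_n(g)=O(n^{-24/25})$, then $\sum_nn^{-1/20}I_n<\infty$. This contradicts Proposition 8. ∎
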